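\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\OPT}{OPT}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the cut-query lower bound\\ for approximating max-cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider approximate max-cut in a weighted graph that is accessible only through cut queries. Plevrakis, Ragavan and Weinberg proved that, for $c>1/2$, every deterministic $c$-approximation makes $\Omega(n)$ queries. Their proof uses linear programming duality, an $\ell_1$ net, a volume estimate and concentration inequalities. We give a half-page proof whose only tool is that an underdetermined homogeneous linear system has a nonzero solution. It yields the explicit bound $(1-\frac1{2c})n-1$, which improves their leading constant for every $c$.

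We also include the known short proof of their randomized $\tilde O(n)$ upper bound. Two independent appendices raise the deterministic lower bound to $\Omega(n^2/\log^2n)$ and simplify the construction of their weighted sparsifier.
\end{abstract}

\section{Introduction}

A graph algorithm usually receives the whole graph as input. In a query model it has to ask for information, and we count its questions. In the \emph{cut query model}, a question is a set $S$ of vertices, and the answer is the total weight of the edges leaving $S$. Since $O(n^2)$ queries reveal every weight, the interesting question is which problems can be solved with fewer. Min-cut is one example: a randomized algorithm needs only $\tilde O(n)$ queries~\cite{RSW18,MN20}.

Plevrakis, Ragavan and Weinberg~\cite{PRW24} asked this question for max-cut. They found a threshold at approximation ratio $1/2$. Below it, $O(\log n)$ deterministic queries suffice, while above it $\Omega(n)$ are necessary. In this work we give an elementary proof of that lower bound.

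\subsection{Our Results}

Our subject is the first main theorem of~\cite{PRW24} (their Theorem~1.1, made precise in their Theorem~3.1 and Corollary~3.2). We prove it with a better constant.

\begin{theorem}\label{thm:main}
(Precise form in Theorem~\ref{thm:lower}) Let $c>1/2$. Every deterministic algorithm that estimates the max-cut value within a factor of $c$ makes at least $(1-\frac1{2c})n-1$ cut queries.
\end{theorem}

The proof is in Section~\ref{sec:lower}, and it relies on no outside result. The second main theorem of~\cite{PRW24} is an upper bound.

\begin{theorem}\label{thm:second}
(Precise form in Theorem~\ref{thm:upper}) For every $c<1$, a randomized algorithm can find a $c$-approximate max cut with $O(n\log n)$ cut queries.
\end{theorem}

Here a simple proof is already known: Aksoy, Friedman, Veldt and Young~\cite{AFVY26} showed that sampling edges by weight can replace the sparsifier used in~\cite{PRW24}. We write out this argument in Section~\ref{sec:upper}, so that both theorems have short proofs in one place. We claim no novelty or further simplification for it.

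The appendices contain two supplements, neither of which is used above. Appendix~\ref{app:quadratic} uses stronger tools to prove a deterministic lower bound of $\Omega(n^2/\log^2n)$. This closes, up to a factor of $\log^2 n$, the gap between $\Omega(n)$ and $O(n^2)$ left in~\cite{PRW24}. Appendix~\ref{app:sparsifier} gives a shorter construction of the weighted sparsifier itself.

\subsection{Technical Highlights}

We keep two ideas from~\cite{PRW24}. The adversary answers as the complete graph $K_n$, and the graph confused with $K_n$ has weights $1-y_iy_j$, where $y\in[-1,1]^n$ sums to zero on $[n]$ and on every queried set (their Lemma~3.6). The work lies in finding such a $y$ that is well aligned with some cut.

In~\cite{PRW24} the cut is chosen first. LP duality turns the existence of $y$ into the statement that the cut's sign vector is far in $\ell_1$ from the span of the queries. A net, a volume comparison and two applications of Hoeffding's inequality then produce a nearly balanced sign vector with that property.

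We choose $y$ first, as an extreme point of its feasible region. After $q$ queries, all but $q+1$ of its coordinates equal $\pm1$, and we read the cut off its signs. The equation $\sum_iy_i=0$ supplies all the balance that is needed. The duality, net, volume and probability arguments all disappear.

\subsection{Related Work}

\textbf{Lower bounds in the cut-query model.} Perturbing a fixed graph orthogonally to the queries is the idea behind the cut dimension of Graur, Pollner, Ramaswamy and Weinberg~\cite{GPRW20}, studied further in~\cite{LLSZ21}. It was extended to approximation in~\cite{PRW24}, whose proof is the only earlier one we know of an $\Omega(n)$ bound for value estimation. For weighted min-cut, Lee~\cite{Lee26} recently gave a deterministic algorithm with $\tilde O(n^{3/2})$ queries. Appendix~\ref{app:quadratic} shows that max-cut has no such algorithm for any ratio above $1/2$.

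\textbf{Sections of the cube.} Lemma~\ref{lem:cube} is classical. It underlies the computation of widths of finite-dimensional balls by Pietsch and Stesin (see~\cite[Chapter~VI]{Pin85}), and its proof is the rounding step familiar from Beck and Fiala~\cite{BF81}. Our contribution in Section~\ref{sec:lower} is to observe that it replaces the analytic part of~\cite{PRW24}.

\textbf{Graph sparsification.} Cut-query sparsifiers were constructed for unweighted graphs in~\cite{RSW18} and for arbitrary weights in~\cite{PRW24}. Both estimate the edge strengths of Bencz\'ur and Karger~\cite{BK15}. Appendix~\ref{app:sparsifier} instead combines Karger's contraction algorithm~\cite{Kar93} with sampling by edge connectivity~\cite{FH10,FHHP19}.

\section{Preliminaries}

A graph $G$ has vertex set $[n]$, where $n\ge2$, and a real weight $w_{ij}\ge0$ on each unordered pair. Its edges are the pairs of positive weight. A query $S\subseteq[n]$ returns
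\[
F_G(S)=\sum_{i\in S,\,j\notin S}w_{ij},
\]
and $\OPT(G)=\max_SF_G(S)$. We omit $G$ when it is clear. In $K_n$ all weights are $1$, so $F_{K_n}(S)=|S|(n-|S|)\le n^2/4$. For $y\in\RR^n$, write $y(S)=\sum_{i\in S}y_i$.

Algorithms may be adaptive, and only their queries are counted. In the \emph{value estimation} setting, a $c$-approximation outputs a number in $[c\OPT,\OPT]$. In the \emph{cut finding} setting, it outputs a set $T$ with $F(T)\ge c\OPT$. Querying $T$ converts the second kind of algorithm into the first, so lower bounds for value estimation carry over to cut finding with a loss of one query.

\section{Lower Bound for Deterministic $(1/2+\epsilon)$-approximation}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $c\in(1/2,1]$. Suppose a deterministic algorithm achieves a $c$-approximation in the value estimation setting on all $n$-vertex graphs with weights in $[0,2]$. Then the number $q$ of queries it makes on $K_n$ satisfies
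\[
q\ge\Big(1-\frac1{2c}\Big)n-1.
\]
\end{theorem}

We first check that this contains both quantitative statements of~\cite{PRW24}.

\begin{corollary}
Let $c\in(1/2,1)$. Deterministic value estimation requires at least $\frac{(\sqrt c-\sqrt{1-c})^4}{108c(2c-1)}\,n-1$ queries. Moreover, if $\epsilon\in(0,1)$, $c>\frac1{1+\epsilon^2}$ and $\alpha<\frac{(1-\epsilon)^3}{108(1+\epsilon)}$, then $\alpha n$ queries are insufficient for large $n$.
\end{corollary}

\begin{proof}
We have $\sqrt c-\sqrt{1-c}=\frac{2c-1}{\sqrt c+\sqrt{1-c}}\le2c-1$. Hence the first coefficient is at most $\frac{(2c-1)^3}{108c}\le\frac1{54}(1-\frac1{2c})$. For the second claim, $1-\frac1{2c}>\frac{1-\epsilon^2}2>\alpha$.
\end{proof}

The proof of Theorem~\ref{thm:lower} has two steps. We find a vector that is invisible to the queries and has many coordinates equal to $\pm1$. We then turn it into a graph with a large cut.

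\subsection{Step 1: Finding the Vector}

\begin{lemma}\label{lem:cube}
Every $d$-dimensional subspace $U\subseteq\RR^n$ contains a vector $y\in[-1,1]^n$ with at least $d$ coordinates equal to $\pm1$.
\end{lemma}

\begin{proof}
Choose $y\in U\cap[-1,1]^n$ so that $I=\{i:|y_i|=1\}$ is as large as possible. If $|I|<d$, then some nonzero $z\in U$ vanishes on $I$. Increase $t$ from $0$ until a coordinate of $y+tz$ outside $I$ first reaches $\pm1$. The resulting vector lies in $U\cap[-1,1]^n$ and has more such coordinates than $y$, a contradiction.
\end{proof}

\subsection{Step 2: Building the Graph}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $Q_1,\dots,Q_q$ be the queries made on $K_n$. The equations
\[
y([n])=y(Q_1)=\dots=y(Q_q)=0
\]
define a subspace of dimension at least $n-q-1$. By Lemma~\ref{lem:cube}, they have a solution $y\in[-1,1]^n$ with $\|y\|_1\ge n-q-1$. Let $G$ have weights $w_{ij}=1-y_iy_j\in[0,2]$. For every set $S$,
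\begin{equation}\label{eq:cut}
F_G(S)=|S|(n-|S|)-y(S)\,y([n]\setminus S)=F_{K_n}(S)+y(S)^2.
\end{equation}
Thus $G$ and $K_n$ agree on $Q_1,\dots,Q_q$. Being deterministic, the algorithm asks the same queries and returns the same number on both graphs. That number is at least $c\OPT(G)$ and at most $\OPT(K_n)\le n^2/4$.

Now let $C=\{i:y_i>0\}$ and $a=\|y\|_1/2$. Since $y$ sums to zero, $y(C)=a$ and $y([n]\setminus C)=-a$. Since $|y_i|\le1$, this forces $a\le|C|\le n-a$, and so $|C|(n-|C|)\ge a(n-a)$. By~\eqref{eq:cut},
\[
\OPT(G)\ge F_G(C)\ge a(n-a)+a^2=an\ge\frac{n(n-q-1)}2.
\]
Therefore $c\,n(n-q-1)/2\le n^2/4$, which rearranges to the claimed bound.
\end{proof}

\section{Randomized Algorithm for $(1-\epsilon)$-approximation}\label{sec:upper}

This section follows the sampling approach of~\cite{AFVY26}. The bisection procedure comes from~\cite{RSW18,PRW24}. We state it for general partitions so that Appendix~\ref{app:sparsifier} can reuse it.

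\subsection{Sampling an Edge}

An edge \emph{crosses} a partition $\cP$ of $[n]$ if its endpoints lie in different parts. The crossing edges have total weight $W(\cP)=\frac12\sum_{A\in\cP}F(A)$.

\begin{lemma}\label{lem:sample}
Suppose $F(A)$ is known for all $A\in\cP$, and $W(\cP)>0$. With $O(\log n)$ queries we can draw a crossing edge, obtaining $e$ with probability $w_e/W(\cP)$.
\end{lemma}

\begin{proof}
The weight between disjoint sets $S$ and $T$ is $\frac12(F(S)+F(T)-F(S\cup T))$, which costs three queries. Choose a part $A$ with probability $F(A)/(2W(\cP))$, and start from $(S,T)=(A,[n]\setminus A)$. While one of the two sets has more than one vertex, bisect it and keep one half, with probability proportional to that half's weight to the other set. The probabilities telescope, so an edge $e$ leaving $A$ is reached with conditional probability $w_e/F(A)$. Each crossing edge leaves exactly two parts, which gives the claim.
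\end{proof}

\subsection{Finding the Cut}

\begin{theorem}\label{thm:upper}
For $\epsilon\in(0,1)$, a randomized algorithm finds a $(1-\epsilon)$-approximate max cut with probability at least $1-2e^{-n}$, using $O(\epsilon^{-2}n\log n)$ queries.
\end{theorem}

\begin{proof}
Query all singletons to learn the total weight $W$. If $W=0$, any cut is optimal. Otherwise, draw $\lceil16n/\epsilon^2\rceil$ independent edges by Lemma~\ref{lem:sample}, and output a set $T$ that cuts the most samples.

For a fixed $S$, Hoeffding's inequality shows that the fraction of samples cut by $S$ is within $\epsilon/4$ of $F(S)/W$, except with probability $2e^{-2n}$. By a union bound, this holds for all $2^n$ sets with probability at least $1-2e^{-n}$. In that case $F(T)\ge\OPT-\epsilon W/2$. Finally, $\OPT\ge W/2$, because a uniformly random cut has expected value $W/2$.
\end{proof}

\appendix

\section{A Nearly Quadratic Deterministic Lower Bound}\label{app:quadratic}

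The rank-one perturbation in Section~\ref{sec:lower} has only $n$ degrees of freedom. Here we perturb all $N=\binom n2$ weights. The argument also applies to \emph{linear queries}, which return $\langle v,w\rangle$ for an arbitrary $v\in\RR^N$.

\begin{theorem}\label{thm:quadratic}
Fix $c>1/2$. Every deterministic $c$-approximation in the value estimation setting makes $\Omega(n^2/\log^2n)$ linear queries, and hence that many cut queries.
\end{theorem}

We use Brouwer's fixed point theorem and the following form of Bonami's inequality~\cite[Theorem~9.21]{OD14}. If $f:\{\pm1\}^n\to\RR$ has degree at most $2$ and $p\ge2$, then $\|f\|_p\le(p-1)\|f\|_2$ under the uniform measure. Rescaling coordinates to control the diagonal of a projection is an idea from Lewis weights and leverage-score reweighting~\cite{Lew78,CLM15}. Related moment arguments are used to bound Kolmogorov widths~\cite{Mal24}.

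\begin{proof}
Let $V\subseteq\RR^N$ be spanned by $\one$ and the $q$ queries made on $K_n$. Put $p=\lceil2\ln n\rceil$ and $L=3p$.

\textit{Step 1: Rescaling.} For $d\in[\frac1{1+L},1]^N$, let $D=\operatorname{diag}(d)$, let $P$ be the orthogonal projection onto $DV$, and put $a_e=L\sqrt{P_{ee}}\in[0,L]$. If the columns of $B$ are a basis of $V$, then $P=DB(B^TD^2B)^{-1}B^TD$, which is continuous in $d$. So $d\mapsto(1/(1+a_e))_e$ is a continuous map from this box to itself. Choose a fixed point. Then, by Cauchy--Schwarz and $\operatorname{tr}P\le q+1$,
\[
d_e(1+a_e)=1\quad\text{for all }e,\qquad\sum_ea_e\le L\sqrt{N(q+1)}.
\]

\textit{Step 2: Choosing a cut.} For uniform $u\in\{\pm1\}^n$, define $x\in\RR^N$ by $x_{ij}=u_iu_j$. The functions $x_e$ are orthonormal, so $(Px)_e$ is a polynomial of degree at most $2$ with second moment $\sum_{e'}P_{ee'}^2=P_{ee}$. Bonami's and Markov's inequalities give
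\[
\Pr[\,|(Px)_e|>a_e\,]\le3^{-p}\le n^{-2}.
\]
(If $P_{ee}=0$, the polynomial vanishes.) Since $N<n^2$, we can fix $u$ with $|(Px)_e|\le a_e$ for all $e$.

\textit{Step 3: Building the graph.} Let $z=D(x-Px)$ and $w=\one-z$. Since $|z_e|\le d_e(1+a_e)=1$, the weights $w_e$ lie in $[0,2]$. For $v\in V$, we have $\langle z,v\rangle=\langle x-Px,Dv\rangle=0$. Thus $w$ answers every query as $K_n$ does, and it has total weight $N$.

If $e$ is not cut by $\{i:u_i=1\}$, then $x_e=1$, so
\[
w_e\le1-d_e(1-a_e)=\frac{2a_e}{1+a_e}\le2a_e.
\]
This cut therefore has value at least $N-2L\sqrt{N(q+1)}$. The algorithm gives the same output on $w$ and on $K_n$, so $c\,(N-2L\sqrt{N(q+1)})\le n^2/4$. Equivalently,
\[
2L\sqrt{\frac{q+1}N}\ge1-\frac n{2c(n-1)}.
\]
The right side tends to $1-\frac1{2c}>0$, and $L=O(\log n)$, so the theorem follows.
\end{proof}

We do not know whether the factor $\log^2n$ can be removed.

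\section{Sparsification by Random Contraction}\label{app:sparsifier}

The following recovers Corollary~4.14 of~\cite{PRW24}, without edge strengths or maximum spanning forests.

\begin{theorem}\label{thm:sparsifier}
Let $\epsilon\in(0,1)$, and let $G$ have arbitrary nonnegative weights. There is a randomized algorithm that, with probability $1-o(1)$, makes $O(\epsilon^{-2}n\log^3n)$ queries and outputs a graph with $O(\epsilon^{-2}n\log^2n)$ edges whose cut values are all within a factor $1\pm\epsilon$ of those of $G$.
\end{theorem}

We may assume $\epsilon\ge1/n$, since otherwise we can afford to learn $G$. For an edge $e$, let $\lambda_e$ be the minimum value of a cut separating its endpoints. We use the following sampling theorem.

\begin{theorem}[{\cite[Theorem~1.1]{FH10}; see also~\cite{FHHP19}}]\label{thm:fh}
For $\epsilon\in[1/n,1)$ there is an integer $\rho=O(\epsilon^{-2}\log^2n)$ with the following property. Suppose the weights are integers and $1\le\kappa_e\le\lambda_e$ for every edge. Independently give each edge the new weight $(\kappa_e/\rho)\operatorname{Bin}(\rho w_e,1/\kappa_e)$. With probability $1-o(1)$, uniformly in the weights, all cuts are preserved within a factor $1\pm\epsilon$.
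\end{theorem}

For real weights and $0<\kappa_e\le\lambda_e$, the same conclusion holds with new weights $(\kappa_e/\rho)\operatorname{Poisson}(\rho w_e/\kappa_e)$. To see this, apply the theorem to $\lceil Mw_e\rceil$ and $M\kappa_e$, divide by $M$, and let $M\to\infty$. The binomials converge to Poisson variables, and the non-strict cut inequalities pass to the limit.

A \emph{run} of Karger's contraction algorithm starts from the partition $\cP_1$ into singletons. While $W(\cP_t)>0$, it draws a crossing edge by Lemma~\ref{lem:sample}, merges the two parts containing its endpoints to form $\cP_{t+1}$, and queries the new part. A run has fewer than $n$ steps and costs $O(n\log n)$ queries. For each edge $e$, define
\[
\tau_e=\sum_{t:\ e\text{ crosses }\cP_t}\frac1{W(\cP_t)}.
\]

\begin{lemma}\label{lem:tau}
For every edge $e$, we have $\Pr[\tau_e\ge1/(2\lambda_e)]\ge1/2$.
\end{lemma}

\begin{proof}
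Let $K$ be the edge set of a minimum cut separating the endpoints of $e$, and let $\sigma$ be the first step that draws an edge of $K$. Up to and including that step, every edge of $K$ crosses the current partition. In particular, the run cannot end before such a step occurs.

Given a history with $\sigma\ge t$, the probability that $\sigma=t$ is $h_t=\lambda_e/W(\cP_t)$. The sum $H_t=h_1+\dots+h_t$ is determined before the draw at step $t$. Hence
\[
\Pr[H_\sigma\le\tfrac12]=\EE\sum_{t\le\sigma}h_t\,\one[H_t\le\tfrac12]\le\tfrac12.
\]
Since $\lambda_e\tau_e\ge H_\sigma$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparsifier}]
Perform $r=\lceil24\ln n\rceil$ independent runs, recording every partition with $W(\cP)>0$. Let $\bar\tau_e$ be the average of $\tau_e$ over the runs, and put $\kappa_e=1/(8\bar\tau_e)$. This number can be computed from the records for any edge. By Lemma~\ref{lem:tau} and Hoeffding's inequality, a given edge has $\tau_e\ge1/(2\lambda_e)$ in at least $r/4$ runs, except with probability $e^{-r/8}\le n^{-3}$. So with probability at least $1-1/n$, every edge has $\kappa_e\le\lambda_e$. Fix records for which this holds.

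For each recorded partition, counted with multiplicity, draw an independent $\operatorname{Poisson}(8\rho/r)$ number of crossing edges. Each draw of $e$ adds $\kappa_e/\rho$ to its output weight. By Poisson splitting, the numbers of draws of the different edges are independent Poisson variables, with means $8\rho w_e\bar\tau_e=\rho w_e/\kappa_e$. The Poisson form of Theorem~\ref{thm:fh} now shows that all cuts are preserved with probability $1-o(1)$.

There are at most $rn$ records, so the total number of draws is Poisson with mean at most $8\rho n$. It is at most $16\rho n$ with probability $1-o(1)$. This bounds the number of output edges, and the number of queries is $O((r+\rho)n\log n)$.
\end{proof}

\end{document}
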